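\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,parskip}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rmd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\|#1\|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title{Finite-time collapse in nonlocal advection--diffusion systems\\ with bounded kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

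\begin{document}
\maketitle

\begin{abstract}
We show that bounded interaction potentials can overcome linear diffusion and create Dirac masses in finite time. For nonlocal advection--diffusion systems over $\R^d$, $d\ge2$, with kernels $K_{ij}=\gamma_{ij}W$, we determine exactly which matrices $\gamma$ give global existence for every even, bounded probability density $W$ of bounded variation. They are those for which positive weights make each irreducible block either symmetric (detailed balance) or antisymmetric. For every other matrix, an arbitrarily small uniform perturbation of the top hat kernel makes an open set of initial data collapse, and no global weak solution with integrable Fisher information exists for these data. Collapse also occurs for a single species with a bounded kernel that is not even. The proof combines a stable periodic orbit of a finite-dimensional system, a ratchet which recaptures diffusing mass, and a regularity criterion for the Fisher information.
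\end{abstract}

\section{Introduction}

Populations which steer according to what they perceive at a distance are commonly modelled by nonlocal advection--diffusion equations \cite{PL,PHP,WS}. When several species are present, their responses to one another are rarely reciprocal: a predator approaches the prey that flees from it \cite{PGPB}. This work concerns the effect of such non-reciprocity on the existence of solutions.

We study the Cauchy problem
\begin{equation}\label{eq:main}\tag{NLADS}
\partial_tu_i=D_i\Delta u_i-\nabla\cdot(u_iv_i),\qquad v_i:=\sum_{j=1}^N\nabla(K_{ij}*u_j),\qquad u_i(0)=u_{0i}\ge0,
\end{equation}
over $\R^d$, for $i\in\{1,\dots,N\}$. Here $u_i$ is the density of species $i$, $D_i>0$ is its diffusivity, and the perception kernel $K_{ij}$ encodes its response to species $j$. A standard choice in applications is $K_{ij}=\gamma_{ij}W$, where the strengths $\gamma_{ij}\in\R$ are positive for attraction and $W$ is an even probability density. The prototype for $W$ is the top hat kernel, the uniform density on a ball, which is bounded and of bounded variation but discontinuous.

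Large-data global existence is known under two kinds of hypothesis. The first is regularity. Differentiable kernels are treated in \cite{GHLP22,GHLP25,CR}, and kernels of positive H\"older regularity fall, for one species, under \cite{CJM1}. McCusker, Meyer and Rajendran \cite{MMR} allow $\nabla K_{ij}\in L^{q_{ij}}$, provided that the exponents have geometric mean at least $d$ around each interaction cycle. The second is structure. Carrillo, Salmaniw and Skrzeczkowski \cite{CSS} treat all even, bounded kernels of bounded variation which are in \emph{detailed balance}, meaning that $\pi_iK_{ij}=\pi_jK_{ji}$ for some $\pi_i>0$. Positive semidefinite kernels are studied in \cite{JPZ,JNS}. For bounded kernels with neither regularity nor structure, the available results require small mass \cite{CSS}; see also \cite{CJM2} for local results at this critical regularity.

It is natural to suspect that detailed balance is only a convenience of the method, and \cite{MMR} raises the prospect of uniting the two theories. The familiar blow-up mechanism, that of the Keller--Segel model \cite{BDP,KS}, needs an infinitely deep potential well. If the kernels are bounded, then conservation of mass bounds the potentials $K_{ij}*u_j$ for all time. The authors of \cite{CSS} point out that they know of no blow-up caused by a lack of derivatives of the kernel, as opposed to a singularity.

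We prove that such blow-up occurs in every dimension $d\ge2$, and we identify all matrices $\gamma$ which exclude it. Apart from detailed balance there is exactly one further safe structure, namely antisymmetry. The blow-up we construct is stable under perturbation of the data, and its rate is determined up to constants.

The mechanism is as follows. A well of bounded depth leaks, so a population which is squeezed through infinitely many scales should lose a fixed fraction of its mass at each of them. A bounded potential which depends on time can, however, carry the escaped mass back, in the manner of a travelling-wave ratchet \cite{Reimann}. Our kernels do not depend on time, but the solution consists of finitely many concentrated groups sliding past each other, and the sliding coordinate plays the role of time. Non-reciprocity keeps the groups in motion. As they move they explore ever finer parts of the kernel, and so they become narrower and faster until they collapse.

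\section{Notation}

\emph{Kernels and data.} We write $\K:=L^\infty\cap BV(\R^d)$, where $BV$ consists of the integrable functions whose gradient is a finite measure. The set of non-negative elements of $(L^1\cap L^\infty(\R^d))^N$ is denoted by $\mathcal X$ and carries the $L^1$ topology. The total mass is $M:=\sum_i\norm{u_{0i}}_{L^1}$, and $D_{\min}:=\min_iD_i$.

\emph{Norms and cut-offs.} The Euclidean and $\ell^1$ norms are $|\cdot|$ and $|\cdot|_1$, and $\langle x\rangle:=(1+|x|^2)^{1/2}$. The open ball of radius $R$ about the origin is $B_R$. Functions in $C_b^\infty$ are bounded together with all their derivatives. We fix a smooth non-increasing $\chi:\R\to[0,1]$ which equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. The relation $f\asymp g$ means that $f/g$ lies between two positive constants.

\emph{Fisher information.} For $f\ge0$ set
\[
I(f):=\int\frac{|\nabla f|^2}{f}\rmd x,\qquad I_2(f):=\int\Big(\frac{|\nabla^2f|^2}{f}+\frac{|\nabla f|^4}{f^3}\Big)\rmd x,
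\]
and for a solution set $\I(t):=\sum_iI(u_i(t))$. The Cauchy--Schwarz inequality gives $I(f)^2\le\norm{f}_{L^1}I_2(f)$ and, pointwise,
\begin{equation}\label{eq:CS}
|K*\nabla f|^2\le(K^2*f)\,I(f),\qquad|K*\nabla^2f|^2\le(K^2*f)\,I_2(f).
\end{equation}
In particular $\norm{v_i}_{L^\infty}\le C\I^{1/2}$, where $C$ depends only on $M$ and on the supremum norms of the kernels.

\section{Main results}

For kernels in $\K$ and $u_0\in\mathcal X$, the system \eqref{eq:main} has a unique maximal solution which is bounded locally in time (see Section~\ref{sec:reg}). Its lifespan is denoted by $T_*$.

\begin{definition}[Collapse]\label{def:collapse}
The system \eqref{eq:main} \emph{admits collapse} if, for each $\eta>0$ and all sufficiently large $M$, there is an open subset of $\mathcal X$ with the following properties. It contains smooth compactly supported data of total mass $M$ with no zero component, and for each of its elements:
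\begin{itemize}
\item $T_*<\infty$, and $u(t)$ converges weakly to a vector of measures as $t\uparrow T_*$;
\item finitely many points carry at least the fraction $1-\eta$ of the total mass of the limit;
\item $\norm{u(t)}_{L^\infty}\asymp\big(|\log(T_*-t)|/(T_*-t)\big)^{d/2}$ as $t\uparrow T_*$.
\end{itemize}
\end{definition}

The kernels which produce collapse differ from standard ones by small multiples of functions of the following kind.

\begin{definition}[Admissible perturbation]
An \emph{admissible perturbation} is a bounded, compactly supported function $W_*$ of integral zero which is smooth outside a finite set $\Sigma$ and satisfies
\[
|\nabla W_*(x)|\le C\,\frac{\log(2+1/\operatorname{dist}(x,\Sigma))}{\operatorname{dist}(x,\Sigma)}.
\]
\end{definition}

When $d\ge2$ such a function lies in $W^{1,q}(\R^d)$ for all $q\in[1,d)$, and hence in $\K$.

As in \cite{MMR}, the \emph{perception graph} of a matrix $\gamma$ has an edge $i\to j$ whenever $\gamma_{ij}\ne0$. We call a strongly connected component $S$ of this graph \emph{balanced} if there are $\pi_i>0$ with $\pi_i\gamma_{ij}=\pi_j\gamma_{ji}$ for all $i,j\in S$. We call it \emph{anti-balanced} if there are $\pi_i>0$ with $\pi_i\gamma_{ij}=-\pi_j\gamma_{ji}$ for all $i,j\in S$, which forces $\gamma_{ii}=0$.

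\begin{theorem}[Classification of interaction matrices]\label{thm:class}
Let $d\ge2$, $\gamma\in\R^{N\times N}$ and $D_1,\dots,D_N>0$, and consider \eqref{eq:main} with $K_{ij}=\gamma_{ij}W$.
\begin{enumerate}
\item[(i)] Suppose that every strongly connected component is balanced or anti-balanced. Then $T_*=\infty$ for every even $W\in\K$ and every $u_0\in\mathcal X$ with finite first moment.
\item[(ii)] Suppose that some component is neither, and let $R>0$. Then there is an even admissible perturbation $W_*$, supported in $B_R$, such that the system with $W=W_0+\varepsilon W_*$ admits collapse for every $\varepsilon>0$ and every $W_0\in\K$ which is $C^2$ in $B_R$.
\end{enumerate}
\end{theorem}

If $W_0$ is the top hat kernel of radius $R$ and $\varepsilon$ is small, then $W$ is an even probability density which is as close to $W_0$ in $L^\infty\cap BV$ as we wish. The condition in (i) is therefore necessary and sufficient. The balanced case of (i) is essentially due to \cite{CSS}; the main contribution is (ii).

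\begin{example}
For two species, (ii) applies exactly when $\gamma_{12}\gamma_{21}<0$ and $(\gamma_{11},\gamma_{22})\ne(0,0)$. Thus pure chase and run is globally well-posed, while any self-interaction, of either sign, makes collapse possible. For three species with all $\gamma_{ij}<0$, so that every strength is repulsive, (ii) applies unless $\gamma_{12}\gamma_{23}\gamma_{31}=\gamma_{21}\gamma_{32}\gamma_{13}$.
\end{example}

If the kernels can be perturbed independently, then any interaction cycle suffices.

\begin{theorem}[Collapse along a cycle]\label{thm:cycle}
Let $d\ge2$, $R>0$ and $n\ge1$, let $i_1,\dots,i_n$ be distinct species, and set $i_{n+1}:=i_1$. There are admissible perturbations $K_1^*,\dots,K_n^*$, supported in $B_R$ and even if $n\ge2$, with the following property. Given any kernels in $\K$ which are $C^2$ in $B_R$, and any $\varepsilon>0$, adding $\varepsilon K_l^*$ to $K_{i_li_{l+1}}$ for each $l$ produces a system which admits collapse.
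\end{theorem}

For $N=1$ this gives blow-up for $\partial_tu=\Delta u-\nabla\cdot(u\nabla K*u)$ with $K$ bounded, compactly supported and of bounded variation. For general $N$ it gives the blow-up asked for in \cite{MMR} whenever all exponents along a cycle are below $d$. In neither case is existence restored by passing to the weak solutions of \cite{CSS}.

\begin{corollary}[Non-existence of weak solutions]\label{cor:weak}
For the data of Definition~\ref{def:collapse} and any $T\ge T_*$, there is no non-negative distributional solution on $(0,T)$ with $u_i\in L^\infty(0,T;L^1)$ and $\nabla\sqrt{u_i}\in L^2((0,T)\times\R^d)$ for all $i$.
\end{corollary}

Section~\ref{sec:reg} contains two regularity criteria and the proof of Corollary~\ref{cor:weak}. It also shows that continuous kernels never produce collapse. Theorem~\ref{thm:class}(i) is proved in Section~\ref{sec:global}. Section~\ref{sec:collapse} reduces collapse to a problem about ordinary differential equations, which is solved in Section~\ref{sec:kernels}.

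\section{Regularity of the solution}\label{sec:reg}

For $K\in\K$ we have $\norm{\nabla K*f}_{L^p}\le|\nabla K|(\R^d)\norm{f}_{L^p}$ for $1\le p\le\infty$. The usual contraction argument for Duhamel's formula (compare \cite[\S4]{MMR}) therefore gives a unique maximal solution in $C([0,T_*);L^1)\cap L^\infty_{\rm loc}([0,T_*);L^\infty)$, which is unbounded if $T_*<\infty$. Each $u_i$ solves a linear Fokker--Planck equation with bounded drift. Hence it is non-negative, conserves its mass and, once normalised, is the law of a solution of
\begin{equation}\label{eq:SDE}
\mathrm dX=v_i(t,X)\rmd t+\sqrt{2D_i}\rmd B.
\end{equation}
Since $v$ inherits all H\"older bounds of $u$, parabolic bootstrapping shows that both are in $C_b^\infty$, locally uniformly in $t\in(0,T_*)$. We also recall the following consequence of the Gaussian upper bound \cite{Aronson} and scaling:
\begin{equation}\label{eq:aronson}
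|v_i|\le1/\ell\ \text{ on }[t-\ell^2,t]\times\R^d\quad\Longrightarrow\quad\norm{u_i(t)}_{L^\infty}\le CM\ell^{-d}.
\end{equation}

\begin{lemma}[Continuation]\label{lem:cont}
Suppose that $K_{ij}\in\K$, $T<\infty$, and that $u\in L^\infty(0,T;L^1)$ is a non-negative distributional solution with $u_0\in\mathcal X$ and $\int_0^T\I\rmd t<\infty$. Then $u$ is bounded on $(0,T)\times\R^d$.
\end{lemma}

\begin{proof}
By \eqref{eq:CS}, $v\in L^2(0,T;L^\infty)$. Let $f$ and $F$ be spatial mollifications of $u_i$ and $u_iv_i$. Then $\partial_tf=D_i\Delta f-\nabla\cdot F$ and $|F|\le\norm{v_i}_{L^\infty}f$. Testing with $f^{p-1}$ gives
\[
\frac{\mathrm d}{\mathrm dt}\int f^p\le\frac{p(p-1)}{4D_i}\norm{v_i}_{L^\infty}^2\int f^p .
\]
With $p=4d$ we obtain $u\in L^\infty(0,T;L^{4d})$, and so $u_iv_i\in L^\infty(0,T;L^{2d})$. The gradient of the heat semigroup maps $L^{2d}$ to $L^\infty$ with norm $Ct^{-3/4}$, so Duhamel's formula bounds $u$.
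\end{proof}

Corollary~\ref{cor:weak} follows, since a bounded solution coincides with the maximal one.

The next estimate shows that the rough part of a kernel is harmless, whatever its amplitude, as long as few pairs of individuals perceive each other through it.

\begin{proposition}[Fisher information bound]\label{prop:fisher}
There are constants $c_0,C_0>0$, depending only on $d$ and $N$, such that the following holds. Suppose $K_{ij}=K_{ij}^\flat+K_{ij}^\sharp$, where both parts lie in $L^1\cap L^\infty$ and $|\nabla^2K_{ij}^\flat|\le\Lambda$. Suppose also that, for all $i,j$ and all $t\in(t_1,t_2)\subset(0,T_*)$,
\begin{equation}\label{eq:pairs}
\iint K_{ij}^\sharp(x-y)^2\,u_i(t,x)\,u_j(t,y)\rmd x\rmd y\le c_0D_{\min}^2.
\end{equation}
Then $\displaystyle\I(t)\le\frac{C_0M}{D_{\min}}\Big(\frac1{t-t_1}+M\Lambda\Big)$ for $t\in(t_1,t_2)$.
\end{proposition}

\begin{proof}
By \eqref{eq:CS} and \eqref{eq:pairs},
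\[
\sum_i\int u_i|\nabla v_i|^2\le2M^3\Lambda^2+2N^2c_0D_{\min}^2\sum_jI_2(u_j).
\]
Insert this into Lemma~\ref{lem:linear}, take $c_0=c_d/4N^2$, and use $\I^2\le M\sum_jI_2(u_j)$. For $t_1<s<t<t_2$ we obtain
\begin{equation}\label{eq:riccati}
\I(t)\le\I(s)+\int_s^t(A-B\I^2),\qquad A:=\frac{2M^3\Lambda^2}{D_{\min}},\quad B:=\frac{c_dD_{\min}}{2M}.
\end{equation}
For $s_0>t_1$, the function $y(t):=1/(B(t-s_0))+\sqrt{A/B}$ satisfies $y'\ge A-By^2$ and exceeds $\I$ just after $s_0$. Suppose that $\I(t)>y(t)$, and let $s$ be the supremum of the earlier times at which $\I\le y$. By \eqref{eq:riccati}, $\I$ has no upward jumps, so $\I(s)\le y(s)$. Then \eqref{eq:riccati} gives $\I(t)\le y(t)$, a contradiction. Now let $s_0\downarrow t_1$.
\end{proof}

\begin{corollary}\label{cor:continuous}
If all $K_{ij}\in\K$ are uniformly continuous, then every solution with $u_0\in\mathcal X$ is global and bounded uniformly in time.
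\end{corollary}

\begin{proof}
Take for $K^\flat$ a mollification of $K$ so fine that \eqref{eq:pairs} holds. Then $\I\le C(1+1/t)$, and Lemma~\ref{lem:cont} and \eqref{eq:aronson} apply.
\end{proof}

\section{Global existence}\label{sec:global}

For balanced components we adapt the free energy argument of \cite{CSS}. For anti-balanced ones we use that antisymmetric couplings cancel in the entropy balance, a fact also exploited in \cite{GN} to study the stability of homogeneous states.

\begin{proof}[Proof of Theorem~\ref{thm:class}(i)]
Suppose that $T_*<\infty$, and work on the interval $[T_*/2,T_*)$. Order the components so that each comes after all those which it perceives. By Lemma~\ref{lem:cont}, it suffices to show inductively that $\I_S:=\sum_{i\in S}I(u_i)$ is integrable for each component $S$.

For $i\in S$ write $v_i=v_i^S+v_i^{\rm ext}$, where $v_i^S$ contains the terms with $j\in S$. By the induction hypothesis and \eqref{eq:CS}, the function $h(t):=1+\max_{i\in S}\norm{v_i^{\rm ext}}_{L^\infty}^2$ is integrable. First moments and entropies are finite before $T_*$, and for $a>0$ we have
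\begin{equation}\label{eq:entlower}
f\log f+a\langle x\rangle f\ge f\log_+f-e^{-a\langle x\rangle}.
\end{equation}

\emph{Case 1: $S$ is anti-balanced.} Since $W$ is even, $B_{ij}:=\int\nabla u_i\cdot(W*\nabla u_j)$ is symmetric in $i$ and $j$. Thus $\sum_{i\in S}\pi_i\int\nabla u_i\cdot v_i^S=\sum_{i,j\in S}\pi_i\gamma_{ij}B_{ij}=0$, and
\[
\frac{\mathrm d}{\mathrm dt}\sum_{i\in S}\pi_i\int u_i(\log u_i+\langle x\rangle)\le-\sum_{i\in S}\pi_iD_iI(u_i)+Ch^{1/2}(1+\I_S^{1/2})\le-c\I_S+Ch.
\]
By \eqref{eq:entlower}, $\I_S$ is integrable.

\emph{Case 2: $S$ is balanced.} Let $z_i:=v_i^S-D_i\nabla\log u_i$ and
\[
\mathcal F:=\sum_{i\in S}\pi_i\int u_i(D_i\log u_i+\langle x\rangle)-\frac12\sum_{i,j\in S}\pi_i\gamma_{ij}\int u_i\,(W*u_j).
\]
Then
\[
\mathcal F'=\sum_{i\in S}\pi_i\int u_i(z_i+v_i^{\rm ext})\cdot(\nabla\langle x\rangle-z_i)\le-\frac12\sum_{i\in S}\pi_i\int u_i|z_i|^2+Ch.
\]
The interaction term of $\mathcal F$ is bounded. Hence $\int u_i|z_i|^2$ is integrable in time and $\int u_i\log_+u_i$ is bounded. Write $W=W^\flat+W^\sharp$, where $W^\flat$ is a mollification of $W$. For any $A>1$, splitting at $u_j=A$ gives
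\[
(W^\sharp)^2*u_j\le A\norm{W^\sharp}_{L^2}^2+C/\log A .
\]
This is smaller than any given $\delta>0$ if we choose first $A$ and then the mollifier. By \eqref{eq:CS},
\[
D_i^2I(u_i)\le2\int u_i|z_i|^2+2\int u_i|v_i^S|^2\le2\int u_i|z_i|^2+C\delta\,\I_S+C_\delta .
\]
Summing over $i\in S$ with $\delta$ small shows that $\I_S$ is integrable.
\end{proof}

\section{Finite-time collapse}\label{sec:collapse}

We first describe an idealised motion of finitely many point-like groups at a single scale. Let $\mathcal A$ be a finite set, let $p_a\in\R^d$, $a\in\mathcal A$, be vectors which are not all equal, and write $p_{ab}:=p_a-p_b$. Consider \emph{profiles} $g_{ab}\in C_b^\infty(\R^d)$ such that $g_{ab}(z+p_{ab})=g_{ab}(z)$, and $g_{ab}=0$ if $p_{ab}=0$. The system
\begin{equation}\label{eq:ODE}
\dot y_a=\sum_{b\in\mathcal A}\nabla g_{ab}(y_a-y_b),\qquad a\in\mathcal A,
\end{equation}
is invariant under common translations and under the shift $y_a\mapsto y_a-p_a$.

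\begin{definition}[Collapse pattern]\label{def:pattern}
These objects form a \emph{collapse pattern} if \eqref{eq:ODE} has a solution with $\bar y_a(t+\tau)=\bar y_a(t)-p_a$ for some $\tau>0$, and the following conditions hold, where $G_a(t,x):=\sum_bg_{ab}(x-\bar y_b(t))$.
\begin{itemize}
\item[(P1)] The derivative $\mathcal M$ at $\bar y(0)$ of the time-$\tau$ map has the eigenvalue $1$ with algebraic multiplicity $d+1$. Its other eigenvalues lie in the open unit disc.
\item[(P2)] $\nabla^2G_a(t,\bar y_a(t))$ is negative definite for all $a$ and $t$.
\item[(P3)] For each $\rho>0$ and all sufficiently large $T$, every solution of $\dot x=\nabla G_a(t,x)$ satisfies
\[
|x(T)-\bar y_a(T)|_1\le\max\{|x(0)-\bar y_a(0)|_1-2,\ \rho\}.
\]
\end{itemize}
\end{definition}

These conditions say that the motion is stable, that each group sits in a well, and that stray individuals are brought back from any distance. The translations and $\dot{\bar y}(0)$ are fixed by $\mathcal M$. They are linearly independent, since otherwise $\bar y$ would move by translation and all $p_a$ would be equal. They therefore span the generalised eigenspace in (P1).

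We now turn a profile into a kernel by repeating it at smaller and smaller scales along a ray. For $0<r<1$ put
\[
L(r):=\log(1/r),\qquad\ell(r):=r/L(r),\qquad\Phi(r):=-L(r)^2/2,
\]
so that $\Phi'=1/\ell$. Let $g\in C_b^\infty$ have the period $p\ne0$, and decompose $z=rp+z^\perp$ with $z^\perp\perp p$. For a fixed $r_*\in(0,1/10]$ define
\begin{equation}\label{eq:tilde}
\tilde g(z):=\chi(r/r_*)\,\chi(|z^\perp|/r)\,g(Z(z)),\qquad Z(z):=\Phi(r)p+z^\perp/\ell(r),
\end{equation}
when $0<r<1$, and $\tilde g(z):=0$ otherwise. We apply this to $g_{ab}$ with $p=p_{ab}$, and set $\tilde g_{ab}:=0$ if $p_{ab}=0$.

\begin{lemma}\label{lem:tilde}
The function $\tilde g$ is bounded, supported in $B_{Cr_*}$, smooth away from the origin, and satisfies $|\nabla\tilde g(z)|\le C|z|^{-1}\log(2+1/|z|)$. There is $c>0$ such that the following hold for all small $r$, with $\ell=\ell(r)$ and $L=L(r)$.
\begin{enumerate}
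\item[(a)] $|\nabla\tilde g(z)|\le C\ell^{-1}$ and $|\nabla^2\tilde g(z)|\le C\ell^{-2}$ whenever $|z-rp|\le2cr$.
\item[(b)] If $\Phi(r)\in\Z$ and $|\xi|\le6L^{1/3}$, then $|\ell\nabla\tilde g(rp+\ell\xi)-\nabla g(\xi)|\le CL^{-1/3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the support of $\tilde g$ we have $|z|\asymp r$, and $|\Phi^{(m)}(r)|\le CLr^{-m}$ for $m=1,2,3$. Hence $|\nabla Z|\le C/\ell$ and $|\nabla^2Z|\le C/(L\ell^2)$, which gives everything except (b). Since $\nabla Z(rp)=\ell^{-1}\mathrm{Id}$, Taylor's formula gives
\[
Z(rp+\ell\xi)=\Phi(r)p+\xi+O(|\xi|^2/L),\qquad\ell\nabla Z(rp+\ell\xi)=\mathrm{Id}+O(|\xi|/L).
\]
Both cut-offs equal $1$ near these points, and $\Phi(r)p$ is a period of $g$, so (b) follows.
\end{proof}

\begin{proposition}[Patterns produce collapse]\label{prop:collapse}
Suppose that a collapse pattern is given. Assign to each $a\in\mathcal A$ a species $\iota(a)$, a mass $m_a>0$ and a site $P_a\in\R^d$, such that the differences $P_{ab}:=P_a-P_b$, $a\ne b$, are pairwise distinct. Suppose that $K_{ij}\in\K$ and that, for all $a,b\in\mathcal A$,
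\begin{equation}\label{eq:H}
z\mapsto m_bK_{\iota(a)\iota(b)}(P_{ab}+z)-\tilde g_{ab}(z)\quad\text{is $C^2$ near }z=0.
\end{equation}
Then \eqref{eq:main} admits collapse.
\end{proposition}

\begin{proof}
If $u$ solves the system with diffusivities $\nu D_i$, then $\nu^{-1}u(t/\nu,x)$ solves \eqref{eq:main}. We may therefore keep the total mass close to $\sum_am_a$ and work with diffusivities $\nu D_i$, where $\nu$ is any sufficiently small number.

By (P2) and periodicity, there are $\rho,\lambda\in(0,1)$ such that $\nabla^2G_a(t,x)\le-2\lambda$ whenever $|x-\bar y_a(t)|\le3\rho$. We shall choose, in this order,
\[
T=J\tau\ \text{ with }J\in\N\text{ large},\qquad\sigma\text{ small},\qquad\nu\text{ small},\qquad n_0\in\N\text{ large}.
\]
Constants $C$ are independent of these four parameters and of the step $n$ below. Constants $C_T$, $c_T$ and those in $O_T(\cdot)$ may also depend on $T$. Define
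\[
L_n:=\sqrt{2(n_0+nJ)},\qquad r_n:=e^{-L_n},\qquad\ell_n:=r_n/L_n,\qquad R_n:=L_n^{1/3}.
\]
Then $\Phi(r_n)=-(n_0+nJ)\in\Z$, and
\begin{equation}\label{eq:scales}
\ell_n/\ell_{n+1}=1+O_T(1/L_n),\qquad(r_n-r_{n+1})/\ell_n=J+O_T(1/L_n).
\end{equation}

\emph{The data and the induction.} We construct deterministic times $t_n$ and shifts $x_n\in\R^d$, starting from $t_0=0$ and $x_0=0$. At time $t_n$, group $a$ will be located near
\[
c_n^a:=P_a+x_n+r_np_a+\ell_n\bar y_a(0).
\]
Let $u_0^a$ be the restriction of $u_{0\iota(a)}$ to $\{|x-c_0^a|_1<\sigma\ell_0\}$. These sets are disjoint for large $n_0$. We admit all $u_0\in\mathcal X$ for which each $\norm{u_0^a}_{L^1}$ differs from $m_a$ by less than $\nu^3$, and the rest of $u_0$ has mass less than $\nu^3$. This set is open and contains data of the kind required in Definition~\ref{def:collapse}.

Let $X^a$ solve \eqref{eq:SDE} for the species $\iota(a)$, with diffusivity $\nu D_{\iota(a)}$ and initial law proportional to $u_0^a$. Define
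\[
\xi_n^a:=\frac{X^a(t_n)-c_n^a}{\ell_n},\qquad\mathcal E_n^a:=\{|\xi_m^a|_1\le R_m\text{ for }0\le m\le n\},\qquad\Psi(s):=\cosh s-1,
\]
where $\mathcal E_{-1}^a$ is the sure event. We prove by induction that $t_n<T_*$ and
\begin{equation}\label{eq:IH}
\E\big[\Psi(|\xi_n^a|_1);\,\mathcal E_{n-1}^a\big]\le\sigma^2\qquad\text{for all }a.
\end{equation}
This holds for $n=0$. Suppose that it holds up to $n$. By Markov's inequality, the complement of $\mathcal E_n^a$ has probability at most $\sum_{m\ge0}1/\Psi(R_m)$, which is at most $\nu^3$ for large $n_0$.

Rescale the processes and drifts by
\[
Y^a(t):=\frac{X^a(t_n+\ell_n^2t)-P_a-x_n-r_np_a}{\ell_n},\qquad
\hat v_a(t,y):=\ell_nv_{\iota(a)}(t_n+\ell_n^2t,\,P_a+x_n+r_np_a+\ell_ny).
\]
Then
\begin{equation}\label{eq:Y}
Y^a(t)=\bar y_a(0)+\xi_n^a+\int_0^t\hat v_a(s,Y^a(s))\rmd s+\sqrt{2\nu D_{\iota(a)}}\,\hat B(t),
\end{equation}
where $\hat B$ is a Brownian motion independent of the past. Let $\omega^a$ be the maximal modulus of the last term over $[0,T+1]$. We have
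\begin{equation}\label{eq:noise}
\Prob(\omega^a>\sigma^2)\le C\exp(-c_T\sigma^4/\nu)\le\nu^3.
\end{equation}
Call $\mathcal G^a:=\mathcal E_n^a\cap\{\omega^a\le\sigma^2\}$ the good event, and write $\E'$ for expectation conditional on the good event of the group concerned. By linearity of the Fokker--Planck equation, $u_i$ is the sum of the conditional laws of the $X^a$ with $\iota(a)=i$, taken with weights $m_a+O(\nu^3)$, and of a non-negative \emph{bad} part of mass $O(\nu^3)$. Nothing will be assumed about the location of the bad part.

\emph{Step 1: regularity.} Let $V(t):=\ell_n\max_i\norm{v_i(t_n+\ell_n^2t)}_{L^\infty}$. Let $t^*$ be the supremum of those $t\le T+1$ for which $t_n+\ell_n^2t<T_*$ and $\int_0^tV\le R_n$. By \eqref{eq:Y}, $|Y^a(t)|\le3R_n$ on $\mathcal G^a$ for $t<t^*$.

Consider the balls of radius $cr_n$ about the points $P_{ab}+r_np_{ab}$ with $\iota(a)=i$ and $\iota(b)=j$. Let $\psi_{ij}$ be a cut-off at scale $r_n$ which equals $1$ on these balls and vanishes outside their doubles. Put $K_{ij}^\flat:=\psi_{ij}K_{ij}$ and $K_{ij}^\sharp:=K_{ij}-K_{ij}^\flat$. By \eqref{eq:H} and Lemma~\ref{lem:tilde}(a),
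\[
|\nabla K_{ij}^\flat|\le C\ell_n^{-1},\qquad|\nabla^2K_{ij}^\flat|\le C\ell_n^{-2}.
\]
Since $6R_n\ell_n\le cr_n$, pairs of good individuals do not contribute to the integral in \eqref{eq:pairs}. This integral is therefore at most $C\nu^3\le c_0(\nu D_{\min})^2$. Proposition~\ref{prop:fisher} and \eqref{eq:CS} give, for $0<t<t^*$,
\begin{equation}\label{eq:V}
\ell_n^2\,\I(t_n+\ell_n^2t)\le C\nu^{-1}(1+t^{-1}),\qquad V(t)\le C\nu^{-1/2}(1+t^{-1/2}).
\end{equation}
Thus $\int_0^{t^*}V\le C_T\nu^{-1/2}\le R_n/2$ for large $n_0$, and Lemma~\ref{lem:cont} shows that $t_n+\ell_n^2t^*<T_*$. Hence $t^*=T+1$.

\emph{Step 2: the drift.} Let $|y|\le3R_n$. At the corresponding point in the original variables, $(K^\sharp_{\iota(a)j})^2*u_j\le C\nu^3$. By \eqref{eq:CS} and \eqref{eq:V}, the kernels $K^\sharp$ therefore contribute at most $C\nu(1+t^{-1/2})$ to $\hat v_a(t,y)$. The bad mass contributes $O(\nu^3)$ through $K^\flat$. To the good mass we apply \eqref{eq:H} and Lemma~\ref{lem:tilde}(b). Altogether,
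\begin{equation}\label{eq:drift}
\Big|\hat v_a(t,y)-\sum_b\E'\nabla g_{ab}(y-Y^b(t))\Big|\le e(t):=CL_n^{-1/3}+C\nu(1+t^{-1/2}),
\end{equation}
and our choice of parameters ensures that $\int_0^{T+1}e\le\sigma^2$.

\emph{Step 3: the centres of the groups.} Let $\bar\xi_a:=\E'\xi_n^a$. By \eqref{eq:IH}, $|\bar\xi_a|^2\le\E'|\xi_n^a|^2\le4\sigma^2$. Let $y^*$ solve \eqref{eq:ODE} with $y^*(0)=\bar y(0)+\bar\xi$, so that $|y^*-\bar y|\le C_T\sigma$ on $[0,T+1]$. Put
\[
\Delta^a:=Y^a-y_a^*,\qquad G_a^*(t,x):=\sum_bg_{ab}(x-y_b^*(t)).
\]
By Taylor's formula, the sum in \eqref{eq:drift} differs from $\nabla G_a^*(t,y)$ by at most $C\sum_b\E'|\Delta^b|$, and also by at most $C\sum_b(|\E'\Delta^b|+\E'|\Delta^b|^2)$. The first bound, \eqref{eq:Y} and Gr\"onwall's inequality give $\max_a\E'|\Delta^a(t)|^2\le C_T\sigma^2$. Now take expectations in \eqref{eq:Y}, use the second bound, and expand $\nabla G_a^*$ about $y_a^*$ in the same way. Since $\E'\Delta^a(0)=0$, we find
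\[
\max_a|\E'\Delta^a(t)|\le C\int_0^t\max_a|\E'\Delta^a|+C_T\sigma^2 .
\]
Thus $|\E'\Delta^a|\le C_T\sigma^2$, and so $|\hat v_a-\nabla G_a^*|\le e(t)+C_T\sigma^2$ for $|y|\le3R_n$. Consequently, on $\mathcal G^a$,
\begin{equation}\label{eq:shadow}
|Y^a(t)-x^*(t)|\le C_T\sigma^2,\qquad\text{where }\ \dot x^*=\nabla G_a^*(t,x^*),\quad x^*(0)=Y^a(0).
\end{equation}

By (P1) there are $h\in\R^d$ and $\vartheta\in\R$, with $|h|+|\vartheta|\le C\sigma\le1/2$, such that $(\mathcal M^J\bar\xi)_a=h-\vartheta\dot{\bar y}_a(0)+O(\varrho^J\sigma)$. Here $\varrho<1$ depends only on the pattern. It follows that
\begin{equation}\label{eq:centre}
y_a^*(T+\vartheta)=\bar y_a(0)-Jp_a+h+O(\varrho^J\sigma)+O_T(\sigma^2).
\end{equation}
We absorb the neutral directions by setting
\[
t_{n+1}:=t_n+\ell_n^2(T+\vartheta),\qquad x_{n+1}:=x_n+\ell_nh .
\]
By Step 1, $t_{n+1}<T_*$. By definition,
\begin{equation}\label{eq:newxi}
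\xi_{n+1}^a=\frac{\ell_n}{\ell_{n+1}}\Big(Y^a(T+\vartheta)-h+\frac{r_n-r_{n+1}}{\ell_n}\,p_a\Big)-\bar y_a(0).
\end{equation}
Since $R_n/L_n\le\sigma^2$, it follows from \eqref{eq:scales} and \eqref{eq:shadow}--\eqref{eq:newxi} that, on $\mathcal G^a$,
\begin{equation}\label{eq:newxi2}
\xi_{n+1}^a=x^*(T+\vartheta)-y_a^*(T+\vartheta)+O(\varrho^J\sigma)+O_T(\sigma^2).
\end{equation}

\emph{Step 4: recapture.} We claim that, on $\mathcal G^a$,
\begin{equation}\label{eq:progress}
|\xi_{n+1}^a|_1\le\max\big\{|\xi_n^a|_1-1,\ \tfrac12|\xi_n^a|_1,\ \tfrac12\sigma\big\}.
\end{equation}
Suppose first that $|\xi_n^a|_1\le\rho$. For small $\sigma$ we have $\nabla^2G_a^*\le-\lambda$ within distance $2\rho$ of $y_a^*$. Both $x^*$ and $y_a^*$ follow the gradient of $G_a^*$, so their distance decays at rate $\lambda$. By \eqref{eq:newxi2},
\[
|\xi_{n+1}^a|_1\le C(e^{-\lambda T}+\varrho^J)(|\xi_n^a|_1+\sigma)+C_T\sigma^2,
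\]
which implies \eqref{eq:progress} when $T$ is large and $\sigma$ is small. Suppose instead that $|\xi_n^a|_1>\rho$. The curve $x^*$ stays within $C_T\sigma$ of the solution of $\dot x=\nabla G_a(t,x)$ with the same initial point. We take $T$ so large that (P3) holds with $\rho/4$ in place of $\rho$. Then
\[
|\xi_{n+1}^a|_1\le\max\{|\xi_n^a|_1-2,\ \rho/4\}+C_T\sigma,
\]
and \eqref{eq:progress} follows again.

On $\mathcal E_n^a\setminus\mathcal G^a$, the relations \eqref{eq:Y}, \eqref{eq:V} and \eqref{eq:newxi} still give $|\xi_{n+1}^a|_1\le|\xi_n^a|_1+C_T(\nu^{-1/2}+\omega^a)$. Now $\Psi(s-1)\le\Psi(s)/e$ for $s\ge1$, while $\Psi(s/2)\le\Psi(s)/4$ and $\Psi(s+s')\le e^{s'}(1+\Psi(s))$ for $s,s'\ge0$. Since $\omega^a$ is independent of the past,
\[
\E\big[\Psi(|\xi_{n+1}^a|_1);\,\mathcal E_n^a\big]\le\frac{\sigma^2}{e}+\frac{\sigma^2}4+2\,\E\big[e^{C_T(\nu^{-1/2}+\omega^a)};\,\omega^a>\sigma^2\big].
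\]
By the Cauchy--Schwarz inequality and \eqref{eq:noise}, the last term is at most $C_T\exp(C_T\nu^{-1/2}-c_T\sigma^4/2\nu)$. This is below $\sigma^2/4$ for small $\nu$, which completes the induction.

\emph{Step 5: the limit.} From now on, constants may depend on all the parameters. As $\sum_n\ell_n<\infty$, the sequences $t_n$ and $x_n$ have finite limits $t_\infty\le T_*$ and $x_\infty$. By \eqref{eq:V},
\[
\int_0^{t_\infty}\norm{v_i}_{L^\infty}\rmd t\le C\sum_n\ell_n<\infty.
\]
Hence all solutions of \eqref{eq:SDE} converge almost surely as $t\uparrow t_\infty$, and $u(t)$ converges weakly. On the event $\bigcap_n\mathcal E_n^a$, whose probability is at least $1-\nu^3$, the limit of $X^a$ is $P_a+x_\infty$. These points thus carry all but $O(\nu^3)$ of the mass. In particular $T_*=t_\infty$.

Finally, let $t\in[t_n,t_{n+1}]$ with $n\ge2$. By Step 3, a fixed amount of mass lies in a ball of radius $C\ell_n$, so $\norm{u(t)}_{L^\infty}\ge c\ell_n^{-d}$. The time interval covered by \eqref{eq:V} at step $m$ extends at least $\ell_m^2/2$ beyond $t_{m+1}$. Hence $|v_i|\le C/\ell_n$ on $[t_{n-1},t_{n+1}]$, and \eqref{eq:aronson} gives $\norm{u(t)}_{L^\infty}\le C\ell_n^{-d}$. By \eqref{eq:scales},
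\[
T_*-t\asymp\sum_{m\ge n}\ell_m^2\asymp\int_0^{r_n}\ell(r)\rmd r\asymp L_n\ell_n^2 .
\]
Thus $L_n\asymp|\log(T_*-t)|$, and the stated rate follows.
\end{proof}

\section{Construction of the kernels}\label{sec:kernels}

Throughout this section $d\ge2$. We build collapse patterns from three parts. A \emph{frame} keeps the groups in a configuration which can only translate and dilate. An \emph{engine} drives the dilation. Finally, \emph{ratchets} use this motion to secure (P3).

\subsection{The frame}

Let $\Gamma:=\{-3,0,1,2\}^d$. This grid contains the origin, and $\sum_{A\in\Gamma}A=0$. Coordinate indices are taken modulo $d$. For $A\in\Gamma$ and $k\in\{1,\dots,d\}$, let $A^k$ be obtained by applying the exchanges $0\leftrightarrow1$ and $-3\leftrightarrow2$ to the coordinate $k+1$ of $A$. Then
\[
(A^k)^k=A,\qquad(A^k)_k=A_k,\qquad|A-A^k|\ge1,\qquad0^k=e_{k+1}.
\]
For $A\ne B$, let $\Pi_{AB}$ be the orthogonal projection onto $(A-B)^\perp$.

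Let $Q$ be a matrix indexed by a finite set of \emph{types}, such that
\begin{equation}\label{eq:Q}
Q\one=Q^{\mathsf T}\one,\qquad\bar Q:=\tfrac12(Q+Q^{\mathsf T})\ \text{ is non-zero, entrywise non-negative and irreducible}.
\end{equation}
The row sums $\alpha_l$ of $Q$ are those of $\bar Q$, so they are positive. The frame has one group $a=(A,l)$ for each \emph{base point} $A\in\Gamma$ and each type $l$. For $b=(B,l')$ with $B\ne A$ put
\begin{equation}\label{eq:frame}
f_{ab}(z):=-\tfrac12Q_{ll'}|\Pi_{AB}z|^2 .
\end{equation}
Profiles which are not specified are zero. With $f$ in place of $g$, the system \eqref{eq:ODE} is linear, say $\dot y=-\mathsf Ly$. The next lemma is an instance of rigidity under parallel redrawing \cite{Whiteley}.

\begin{lemma}\label{lem:frame}
The kernel of $\mathsf L$ is $\mathcal H:=\{y:y_{(A,l)}=h+sA\text{ for some }h\in\R^d,\ s\in\R\}$. The space $\mathcal H^\perp$ is invariant under $\mathsf L$, and the eigenvalues of $\mathsf L$ on it have positive real part.
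\end{lemma}

\begin{proof}
Clearly $\mathsf L\mathcal H=0$. Symmetrising and using \eqref{eq:Q},
\[
y\cdot\mathsf Ly=\frac12\sum_{A\ne B}\sum_{l,l'}\bar Q_{ll'}\,|\Pi_{AB}(y_{(A,l)}-y_{(B,l')})|^2\ge0 .
\]
Suppose that this vanishes and that $\bar Q_{ll'}>0$. If $A,B,C$ are distinct points of a coordinate line and $\Pi=\Pi_{AB}$, then $\Pi y_{(A,l)}=\Pi y_{(B,l')}=\Pi y_{(C,l)}=\Pi y_{(A,l')}$. Using two such lines through $A$, and irreducibility, we see that $y_{(A,l)}=:y_A$ does not depend on $l$. Moreover $y_A-y_B$ is parallel to $A-B$ for all $A\ne B$.

After subtracting an element of $\mathcal H$ we may assume that $y_0=y_{e_1}=0$. If $A\notin\R e_1$, then $y_A$ is parallel to both $A$ and $A-e_1$, so it vanishes. Repeating the argument with $e_2$ in place of $e_1$ gives $y=0$. The quadratic form therefore vanishes exactly on $\mathcal H$. It follows that $(\mathsf L+\mathsf L^{\mathsf T})\mathcal H=0$, so $\mathsf L^{\mathsf T}\mathcal H=0$. Hence $\mathcal H^\perp$ is invariant, and $\mathsf L$ is coercive on it.
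\end{proof}

\subsection{Two engines}

\emph{Engine I.} Let $Q'$ be a further matrix with $Q'\one=\one$. Whenever $B=A^k$, add $-Q'_{ll'}A_kz_k$ to the profile \eqref{eq:frame}. The system becomes $\dot y_{(A,l)}=-(\mathsf Ly)_{(A,l)}-A$. It has the solution $\bar y_{(A,l)}=-tA$, which by Lemma~\ref{lem:frame} satisfies (P1) for every $\tau>0$.

\emph{Engine II.} This engine will be needed when $\gamma$ departs from detailed balance only through its signs. Take two types $0,1$, with $Q_{01}=Q_{10}=1$ and $Q_{00}=Q_{11}=0$. Add three groups $c\in\{1,2,3\}$, called \emph{riders}, with base point $0$. They interact only with the frame groups $b_k:=(e_{k+1},1)$, through
\begin{equation}\label{eq:riders}
\begin{gathered}
f_{cb_1}(z):=-\frac{\epsilon_1}2\Big(z_1-\frac12\cos\Big(\omega z_2+\frac{2\pi c}3\Big)\Big)^2,\qquad f_{cb_k}(z):=-\frac12z_k^2\quad(2\le k\le d),\\
f_{b_kc}(z):=-\beta f_{cb_k}(-z)\quad(1\le k\le d).
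\end{gathered}
\end{equation}
Here $\beta,\epsilon_1>0$ are small, and $\omega>0$ is defined by $\omega^2:=16\mu_2/3\beta$, where $\mu_0:=2|\Gamma|$ and $\mu_2:=2\sum_{A\in\Gamma}|A|^2$. Dilation of the frame shakes the riders. Because of the negative sign in \eqref{eq:riders}, their drag acts on the frame as a thrust.

\begin{lemma}\label{lem:engine}
If $\beta$ is small and $\epsilon_1$ is small depending on $\beta$, then Engine II has a solution
\begin{equation}\label{eq:orbit}
\bar y_a(t)=h(t)+s(t)A_a+\mathsf r_a(t),
\end{equation}
where $A_a$ is the base point of $a$, with the following properties. The functions $\dot h$, $\dot s$ and $\mathsf r_a$ have a common period, over which $s$ decreases by $2\pi/\omega$, and (P1) holds for every multiple of this period. Moreover $\dot h,\dot s=O(\epsilon_1)$, $\mathsf r_a=O(\epsilon_1)$ for frame groups, and $|\mathsf r_c|\le1/2$ for riders.
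\end{lemma}

\begin{proof}
Let $\mathsf G$ be the diagonal matrix which equals $1$ on frame groups and $-\beta$ on riders. The system has the form $\mathsf G\dot y=\nabla(E_0+\epsilon_1E_1)$, where $E_0$ is a quadratic form and $\epsilon_1E_1=-\beta\sum_cf_{cb_1}(y_c-y_{b_1})$. For $\epsilon_1=0$ it is linear, say $\dot y=-\mathsf L_\beta y$. The kernel of $\mathsf L_\beta$ contains the space
\[
\mathcal N:=\{y:\ y_{(A,l)}=h+sA,\ \ y_{c,k}=h_k\text{ for }k\ge2\},
\]
which has dimension $d+4$ and coordinates $(h,s,y_{1,1},y_{2,1},y_{3,1})$.

The matrix $\mathsf L_0$ is block triangular. By Lemma~\ref{lem:frame} it has $d+4$ zero eigenvalues, and its other eigenvalues have positive real part. For small $\beta$, therefore, $\mathcal N$ is the whole generalised kernel of $\mathsf L_\beta$, and the other eigenvalues still have positive real part. Since $\mathsf G\mathsf L_\beta$ is symmetric, the spectral projection onto $\mathcal N$ is $\mathsf G$-orthogonal. The reduced system on $\mathcal N$, in the slow time $\epsilon_1t$, is thus the gradient flow of $E_1|_{\mathcal N}$ for the restriction of $\mathsf G$. Because $\sum_AA=0$, this restriction is diagonal, with weights $\mu_0$ for $h_1$, $\mu_2$ for $s$ and $-\beta$ for $y_{c,1}$.

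Put $\zeta_c:=y_{c,1}-h_1$, $\phi_c:=\omega s-2\pi c/3$ and $F_c:=\zeta_c-\frac12\cos\phi_c$. On $\mathcal N$ we have $E_1=\frac\beta2\sum_cF_c^2$. In the reduced system $h_2,\dots,h_d$ are constant, and
\[
y_{c,1}'=-F_c,\qquad\mu_0h_1'=-\beta\sum_cF_c,\qquad\mu_2s'=\frac{\beta\omega}2\sum_cF_c\sin\phi_c .
\]
Modulo translations, we may use as coordinates $s$ and
\[
U_0:=\sum_c\zeta_c,\qquad U_1:=\frac43\sum_c\zeta_c\cos\phi_c,\qquad U_2:=\frac43\sum_c\zeta_c\sin\phi_c .
\]
The sums over $c$ of $\cos\phi_c$, $\sin\phi_c$ and $\cos\phi_c\sin\phi_c$ vanish, and $\sum_c\cos^2\phi_c=3/2$. By the choice of $\omega$ we obtain
\[
\omega s'=2U_2,\qquad U_0'=-(1-3\beta/\mu_0)U_0,\qquad U_1'=1-U_1-2U_2^2,\qquad U_2'=(2U_1-1)U_2 .
\]
The last two equations are those of the Malkus water wheel without inertia \cite[\S9.1]{Strogatz}. They have the equilibrium $(U_1,U_2)=(\frac12,-\frac12)$, at which the Jacobian has trace $-1$ and determinant $2$. Together with $U_0=0$ this gives a linearly stable periodic orbit on the cylinder $s\in\R/(2\pi/\omega)\Z$. On this orbit $\omega s'=-1$ and $|\zeta_c|\le1/(2\sqrt2)$.

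Apply Lemma~\ref{lem:fenichel} to the full system, taken modulo translations and modulo the shift of $s$ by $2\pi/\omega$. Lift the resulting orbit, and let $h$ and $s$ be the corresponding coordinates of its projection onto $\mathcal N$. The translations add $d$ multipliers equal to $1$, which gives (P1). The remaining assertions hold because the orbit is $O(\epsilon_1)$-close to the reduced one, and the projected velocity is $O(\epsilon_1)$.
\end{proof}

The solution of Engine I also has the form \eqref{eq:orbit}, with $h=0$, $s=-t$ and $\mathsf r_a=0$.

\subsection{The ratchets}

Define $\Theta(\xi,\varphi)$ to be even in $\xi\in\R$, with $\Theta(0,\varphi)=0$ and, for $\xi\ge0$,
\[
\partial_\xi\Theta=-(1-\chi(\xi))\big[\chi(\xi-2)+(1-\chi(\xi-2))\cos(\xi-\varphi)\big].
\]
Then $\Theta\in C_b^\infty(\R^2)$ is $2\pi$-periodic in $\varphi$. It vanishes for $|\xi|\le1$, and it is concave and independent of $\varphi$ for $|\xi|\le3$. Furthermore,
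\begin{equation}\label{eq:barrier}
\partial_\xi\Theta=-\operatorname{sgn}\xi\qquad\text{if }|\xi|=2,\quad\text{or if }|\xi|\ge2\text{ and }|\xi|-\varphi\in2\pi\Z .
\end{equation}
As $\varphi$ decreases, the barriers in \eqref{eq:barrier} travel towards the origin from both sides. For groups $a$ and $b$ with base points $A$ and $A^k$, put
\[
\theta_{ab}(z):=\Theta\Big(z_k,\ \mu\,\frac{z\cdot(A-A^k)}{|A-A^k|^2}\Big),\qquad\text{so that}\quad\theta_{ba}(z)=\theta_{ab}(-z).
\]
Let $\Lambda_{ab}:=Q_{ll'}$ for $a=(A,l)$ and $b=(A^k,l')$. For Engine II let also $\Lambda_{cb_k}:=1$ and $\Lambda_{b_kc}:=-\beta$. All other $\Lambda_{ab}$ are zero. For groups with base points $A\ne B$, the final profiles are
\begin{equation}\label{eq:g}
g_{ab}(z):=\delta\,\chi\Big(\frac{|\Pi_{AB}z|}{3\sqrt d}\Big)f_{ab}(z)+\Lambda_{ab}\,\theta_{ab}(z).
\end{equation}

\begin{proposition}\label{prop:pattern}
For either engine, the parameters can be chosen so that \eqref{eq:g} is a collapse pattern.
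\end{proposition}

\begin{proof}
Take $\delta$ small and $0<\mu\le\delta$. For Engine II take $\beta=\delta^2$, require $\omega/\mu\in\N$, and choose $\epsilon_1$ last. We take it so small that $\epsilon_1\omega^2\le1$, that $|\dot h|+|\dot s|\le1$, and that $|\mathsf r_b|\le\delta$ for frame groups. The cut-off functions $f_{ab}$ in \eqref{eq:g} are then bounded in $C^2$ independently of $\delta$.

Each $g_{ab}$ lies in $C_b^\infty$ and has the period $(2\pi/\mu)(A_a-A_b)$. Near the orbit \eqref{eq:orbit} the ratchets vanish and the cut-offs equal $1$. After slowing time by the factor $\delta$, this orbit therefore solves \eqref{eq:ODE}, and $|\dot h|+|\dot s|\le\delta$. Let $\tau$ be a period over which $s$ decreases by $2\pi/\mu$, and let $p_a:=(2\pi/\mu)A_a-h(\tau)+h(0)$. Then $\bar y_a(t+\tau)=\bar y_a(t)-p_a$, and (P1) holds.

Fix a group $a$ with base point $A$, and use the moving coordinate $\xi:=x-h(t)-s(t)A$. Let $\alpha:=\alpha_l$ for a frame group of type $l$, and $\alpha:=1$ for a rider.

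\emph{Concavity.} We show that $\nabla^2G_a$ is uniformly negative definite on the box $\xi\in[-2,2]^d$, which implies (P2). On this box the cut-offs equal $1$, and the ratchets generated by frame groups have a concave sum. Indeed, for Engine II their coefficients are non-negative, while for Engine I the groups based at $A^k$ coincide and their coefficients add up to $\alpha$.

If $a$ is a frame group, then \eqref{eq:frame} contributes $-\delta\alpha\sum_{B\ne A}\Pi_{AB}\le-\delta\alpha$ to the Hessian, and the riders contribute only $O(\beta)=O(\delta^2)$. If $a$ is a rider, then \eqref{eq:riders} contributes $\delta(-\operatorname{diag}(0,1,\dots,1)+\epsilon_1H)$, where $H_{11}=-1$ and $|H|\le C\omega^2$. This is negative definite for small $\epsilon_1$.

\emph{Recapture.} Let $\dot x=\nabla G_a(t,x)$, and put $\varphi_k:=\mu s+\mu\,\xi\cdot(A-A^k)/|A-A^k|^2$. Uniformly in $\xi$,
\[
\dot\xi_k=\alpha\,\partial_\xi\Theta(\xi_k,\varphi_k)+O(\delta),\qquad\dot\varphi_k=O(\delta).
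\]
For small $\delta$, \eqref{eq:barrier} has two consequences. The set $\{|\xi_k|\le2\}$ is forward invariant, and outside it $|\xi_k|-\varphi_k$ cannot cross a multiple of $2\pi$ upwards.

Let $H_k:=(|\xi_k|-2)_+$. For a fixed $t$, let $\Delta_k:=H_k(t)-H_k(0)$ and $S:=\sum_k|\Delta_k|$. If $H_k(t)=0$, then $\Delta_k\le0$. If $H_k(t)>0$, then $\xi_k$ has stayed on one side of $[-2,2]$ up to time $t$. In either case $|\xi_k(t)-\xi_k(0)|\le|\Delta_k|+4$. Hence, whenever $H_k(t)>0$,
\begin{equation}\label{eq:Delta}
\Delta_k\le\varphi_k(t)-\varphi_k(0)+2\pi\le-b(t)+\mu S,\qquad b(t):=\mu(s(0)-s(t))-2\pi-4d\mu .
\end{equation}
The function $b$ does not depend on the solution $x$, and it tends to infinity. Suppose that $b(t)\ge0$ and that $\xi(t)$ lies outside the box. Then \eqref{eq:Delta} holds for some $k$, and since $\Delta_k\ge-S$ it gives $S\ge b(t)/2$. Moreover $(\Delta_k)_+\le\mu S$ for every $k$. As $\mu\le1/4d$,
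\begin{equation}\label{eq:gain}
\sum_kH_k(t)-\sum_kH_k(0)=-S+2\sum_k(\Delta_k)_+\le-S/2\le-b(t)/4 .
\end{equation}

We can now verify (P3). Note that $\sum_kH_k$ differs from $|x-\bar y_a|_1$ by a bounded amount. If $\xi(T/2)$ lies in the box, which is convex, invariant and contains the orbit, then concavity gives $|x(T)-\bar y_a(T)|_1\le Ce^{-cT}$. Otherwise \eqref{eq:gain} shows that $\sum_kH_k(0)\ge b(T/2)/4$. At time $T$, the sum $\sum_kH_k$ has then either vanished or decreased by at least $b(T)/4$. In both cases $|x-\bar y_a|_1$ has decreased by at least $2$ if $T$ is large.
\end{proof}

\subsection{Proofs of the collapse theorems}

Given a pattern and $R>0$, choose sites $P_a\in B_{R/4}$ with pairwise distinct differences. Choose $r_*$ so small that the balls of radius $Cr_*$ about the origin and about the points $P_{ab}$, $a\ne b$, have disjoint closures contained in $B_R$, where $C$ is as in Lemma~\ref{lem:tilde}. By that lemma, any linear combination of the functions $\tilde g_{ab}(\cdot-P_{ab})$ and their reflections becomes an admissible perturbation when a suitable even function in $C_c^\infty(B_R)$ is subtracted to make the integral zero. This correction does not affect \eqref{eq:H}, and we leave it implicit.

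\begin{proof}[Proof of Theorem~\ref{thm:cycle}]
Use Engine I with types $l\in\Z/n\Z$. Let $Q=Q'$ be the cyclic shift, so that $Q_{l,l+1}=1$ and all other entries vanish. It satisfies \eqref{eq:Q}. Give the groups of type $l$ the species $i_l$ and the mass $1/\varepsilon$. Let $K_l^*$ be the sum of $\tilde g_{ab}(\cdot-P_{ab})$ over all $a$ of type $l$ and $b$ of type $l+1$. Then \eqref{eq:H} holds.

If $n\ge2$, add to $K_l^*$ its reflection. The reflection is supported near points $P_{ba}$ with $\iota(b)\ne i_l$, where \eqref{eq:H} imposes no condition on $K_{i_li_{l+1}}$. Propositions~\ref{prop:pattern} and \ref{prop:collapse} complete the proof.
\end{proof}

\begin{lemma}\label{lem:algebra}
If a strongly connected component is neither balanced nor anti-balanced, then it contains one of the following:
\begin{enumerate}
\item[(A)] distinct species $i_1,\dots,i_n$, with $n\ge3$ and $i_{n+1}:=i_1$, such that $\prod_l|\gamma_{i_{l+1}i_l}|<\prod_l|\gamma_{i_li_{l+1}}|$;
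\item[(B)] species $i_0,i_1,i_2$, possibly with $i_0=i_1$, such that $\gamma_{i_0i_1}\gamma_{i_1i_0}>0>\gamma_{i_1i_2}\gamma_{i_2i_1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that (A) fails. Then the product of the $|\gamma_{ij}|$ around any cycle is the same in both directions. Every edge of the component lies on a cycle, so its reverse is also an edge. By Kolmogorov's criterion \cite[\S1.5]{Kelly}, there are $\pi_i>0$ with $\pi_i|\gamma_{ij}|=\pi_j|\gamma_{ji}|$. Colour each edge, including loops, by the sign of $\gamma_{ij}\gamma_{ji}$. If only one colour occurred, the component would be balanced or anti-balanced. Since the component is connected, some vertex meets both colours, which is (B).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}(ii)]
It suffices to find a collapse pattern, together with species and masses, such that
\begin{equation}\label{eq:realise}
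g_{ab}=\gamma_{\iota(a)\iota(b)}\,m_b\,w_{ab},\qquad w_{ba}(z)=w_{ab}(-z),
\end{equation}
for some $p_{ab}$-periodic functions $w_{ab}\in C_b^\infty$ which vanish when $p_{ab}=0$. Indeed, \eqref{eq:tilde} then gives $\tilde w_{ba}(z)=\tilde w_{ab}(-z)$, so
\[
W_*:=\sum_{a,b}\tilde w_{ab}(\cdot-P_{ab})
\]
is even. The kernels $\gamma_{ij}(W_0+\varepsilon W_*)$ satisfy \eqref{eq:H} with the masses $m_a/\varepsilon$, and Proposition~\ref{prop:collapse} applies.

If $g_{ab}=g_{ba}=0$ we take $w_{ab}=w_{ba}=0$. If $\gamma_{\iota(a)\iota(b)}\ne0$, then \eqref{eq:realise} can be solved for the pair $\{a,b\}$ exactly when
\begin{equation}\label{eq:ratio}
g_{ba}(z)=\frac{\gamma_{\iota(b)\iota(a)}\,m_a}{\gamma_{\iota(a)\iota(b)}\,m_b}\,g_{ab}(-z).
\end{equation}
We treat the two cases of Lemma~\ref{lem:algebra} in turn.

\emph{Case (A).} Use Engine I with types $l\in\Z/n\Z$, and give the groups of type $l$ the species $i_l$ and a mass $m_l$. Put
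\[
\kappa_l:=\frac{\gamma_{i_{l+1}i_l}\,m_l}{\gamma_{i_li_{l+1}}\,m_{l+1}}.
\]
By (A) there are numbers $t_l>|\gamma_{i_{l+1}i_l}/\gamma_{i_li_{l+1}}|$ whose product is $1$. Choose the masses with $m_{l+1}=t_lm_l$, so that $|\kappa_l|<1$ for all $l$. The cyclic system $x_l-\kappa_{l-1}x_{l-1}=1$ then has a solution. Define
\[
Q_{l,l+1}:=\frac1{1-\kappa_l},\qquad Q_{l+1,l}:=\frac{\kappa_l}{1-\kappa_l},\qquad Q'_{l,l+1}:=x_l,\qquad Q'_{l+1,l}:=-\kappa_lx_l,
\]
with all other entries zero. Then $Q'\one=\one$. Also $Q_{l,l+1}-Q_{l+1,l}=1$ and $Q_{l,l+1}+Q_{l+1,l}>0$, which gives \eqref{eq:Q}. Under the exchange $(a,b,z)\mapsto(b,a,-z)$, the functions multiplying $Q$ in \eqref{eq:g} are unchanged, while the function multiplying $Q'$ changes sign. Hence $g_{ba}(z)=\kappa_lg_{ab}(-z)$ for $a$ of type $l$ and $b$ of type $l+1$, which is \eqref{eq:ratio}.

\emph{Case (B).} Use Engine II. Give the types $0$ and $1$ the species $i_0$ and $i_1$, and give the riders the species $i_2$. By (B) there are positive masses $m_0,m_1,m_2$ for these three kinds of group such that
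\[
\gamma_{i_1i_0}m_0=\gamma_{i_0i_1}m_1,\qquad\gamma_{i_1i_2}m_2=-\beta\,\gamma_{i_2i_1}m_1 .
\]
By construction, $g_{ba}(z)=g_{ab}(-z)$ within the frame and $g_{b_kc}(z)=-\beta g_{cb_k}(-z)$. This is again \eqref{eq:ratio}.
\end{proof}

\section{Discussion}

In dimension $d\ge2$, the theory of \cite{CSS} for bounded kernels cannot be merged with structure-free theories such as \cite{MMR} simply by dropping its symmetry assumptions. Theorem~\ref{thm:class} shows how far detailed balance can be relaxed for a common kernel, and Theorem~\ref{thm:cycle} shows that evenness cannot be dropped even for one species. Two features of our examples are unavoidable. The kernels must be discontinuous somewhere, by Corollary~\ref{cor:continuous}. The mass must be large, since for small mass Proposition~\ref{prop:fisher} applies with $K^\flat=0$. The mass threshold given by our proof is not explicit.

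The construction uses one spatial direction as a clock for another. It therefore says nothing about $d=1$, and the kernels it produces are not radially symmetric. It would be interesting to know whether the classification changes when $W$ is required to be radial. We also make no claim about the unperturbed top hat kernel for the matrices in Theorem~\ref{thm:class}(ii). The theorem does show that any proof of global existence for that kernel and all masses must use a property which small perturbations in $L^\infty\cap BV$ destroy.

Finally, the logarithm in the gradient bound for our kernels comes from the growing reach of the ratchets, which makes the loss of mass summable over scales. We do not know whether a bounded kernel with $\nabla K\in L^{d,\infty}(\R^d)$ can produce collapse.

\appendix
\section{Dissipation of the Fisher information}

The following computation is classical. The comparison of second-order functionals used in it is of the kind found in \cite{JM}.

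\begin{lemma}\label{lem:linear}
Let $f\ge0$ be a bounded, integrable, smooth solution of $\partial_tf=D\Delta f-\nabla\cdot(fv)$ on an open time interval, where $v\in C_b^\infty$ locally uniformly in time. Then $I(f)$ is locally bounded in time, and there is $c_d>0$, depending only on $d$, such that for $s<t$
\[
I(f(t))+c_dD\int_s^tI_2(f)\le I(f(s))+\frac1D\int_s^t\!\!\int f|\nabla v|^2 .
\]
\end{lemma}

\begin{proof}
Suppose first that $\langle x\rangle^{d+1}f(s)$ lies in $C_b^\infty$ and has positive infimum. The function $\langle x\rangle^{d+1}f$ solves a parabolic equation with coefficients in $C_b^\infty$, so these properties persist. They justify the integrations by parts below. With $w:=\log f$,
\[
\frac{\mathrm d}{\mathrm dt}I(f)=-2D\int f|\nabla^2w|^2+2\int f\,\nabla v:\nabla^2w\le-D\int f|\nabla^2w|^2+\frac1D\int f|\nabla v|^2 .
\]
The identity $\int f|\nabla w|^4=-\int f(|\nabla w|^2\Delta w+2\nabla w\cdot\nabla^2w\,\nabla w)$ gives $\int f|\nabla w|^4\le(2+\sqrt d)^2\int f|\nabla^2w|^2$. Since $\nabla^2f/f=\nabla^2w+\nabla w\otimes\nabla w$, it follows that $c_dI_2(f)\le\int f|\nabla^2w|^2$. This proves the inequality.

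For general $f\not\equiv0$, solve the same linear equation from the data $f^\delta(s):=\chi(\delta|x|)^2f(s)+\delta\langle x\rangle^{-d-1}$. As $\delta\to0$, $f^\delta\to f$ in $L^1$ and, at later times, locally smoothly. Also $f>0$. Since $I^2\le\norm{f^\delta}_{L^1}I_2$, the differential inequality above gives $I(f^\delta(t))\le C(1+(t-s)^{-1})$ uniformly in $\delta$. By Fatou's lemma, $I(f)$ is locally bounded. As $I$ is subadditive and $\sqrt{f(s)}\in H^1$, we then have $\limsup_{\delta\to0}I(f^\delta(s))\le I(f(s))$. A second application of Fatou's lemma completes the proof.
\end{proof}

\section{Periodic orbits of slow--fast systems}

We call a periodic orbit \emph{linearly stable} if $1$ is a simple Floquet multiplier and all other multipliers lie in the open unit disc. The following is a special case of a theorem of Anosov; see also Fenichel's geometric treatment.

\begin{lemma}[\cite{Anosov,Fenichel}]\label{lem:fenichel}
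Consider the smooth system
\[
\dot x=\epsilon F(x,y),\qquad\dot y=-\mathsf Ly+\epsilon G(x,y),
\]
where $x$ lies in a finite-dimensional manifold, $y\in\R^m$, and all eigenvalues of $\mathsf L$ have positive real part. Suppose that $x'=F(x,0)$ has a linearly stable periodic orbit $\mathcal O$. Then, for all small $\epsilon>0$, the curve $\mathcal O\times\{0\}$ continues to a linearly stable periodic orbit of the full system, at distance $O(\epsilon)$.
\end{lemma}

\begin{thebibliography}{99}\small

\bibitem{Anosov} D.~V. Anosov. On limit cycles in systems of differential equations with a small parameter in the highest derivatives. \emph{Mat. Sb.}, 50:299--334, 1960.

\bibitem{Aronson} D.~G. Aronson. Non-negative solutions of linear parabolic equations. \emph{Ann. Scuola Norm. Sup. Pisa}, 22:607--694, 1968.

\bibitem{BDP} A. Blanchet, J. Dolbeault and B. Perthame. Two-dimensional Keller--Segel model: optimal critical mass and qualitative properties of the solutions. \emph{Electron. J. Differential Equations}, 2006(44):1--33, 2006.

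\bibitem{CSS} J.~A. Carrillo, Y. Salmaniw and J. Skrzeczkowski. Well-posedness of aggregation-diffusion systems with irregular kernels. \emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire}, 2026. arXiv:2406.09227.

\bibitem{CJM1} P.-E. Chaudru de Raynal, J.-F. Jabir and S. Menozzi. Multidimensional stable driven McKean--Vlasov SDEs with distributional interaction kernel: a regularization by noise perspective. arXiv:2205.11866.

\bibitem{CJM2} P.-E. Chaudru de Raynal, J.-F. Jabir and S. Menozzi. Multidimensional stable driven McKean--Vlasov SDEs with distributional interaction kernel: critical thresholds and related models. arXiv:2302.09900.

\bibitem{CR} E. Cozzi and Z. Radke. Global existence for a nonlocal multi-species aggregation-diffusion equation. \emph{Quart. Appl. Math.}, 84:1--29, 2026.

\bibitem{Fenichel} N. Fenichel. Geometric singular perturbation theory for ordinary differential equations. \emph{J. Differential Equations}, 31:53--98, 1979.

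\bibitem{GN} B. Gess and P. Nikolaev. Long-time behaviour and bifurcation analysis of a non-reciprocal two-species aggregation-diffusion system on the torus. arXiv:2611.04655.

\bibitem{GHLP22} V. Giunta, T. Hillen, M.~A. Lewis and J.~R. Potts. Local and global existence for nonlocal multispecies advection-diffusion models. \emph{SIAM J. Appl. Dyn. Syst.}, 21:1686--1708, 2022.

\bibitem{GHLP25} V. Giunta, T. Hillen, M.~A. Lewis and J.~R. Potts. Positivity and global existence for nonlocal advection-diffusion models of interacting populations. \emph{AIMS Math.}, 10:21254--21272, 2025.

\bibitem{JM} A. J\"ungel and D. Matthes. The Derrida--Lebowitz--Speer--Spohn equation: existence, nonuniqueness, and decay rates of the solutions. \emph{SIAM J. Math. Anal.}, 39:1996--2015, 2008.

\bibitem{JNS} A. J\"ungel, T.~T. Nguyen and Z. Sun. Weak--weak stability for multi-species nonlocal cross-diffusion systems with endpoint Lorentz kernels. arXiv:2611.28932.

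\bibitem{JPZ} A. J\"ungel, S. Portisch and A. Zurek. Nonlocal cross-diffusion systems for multi-species populations and networks. \emph{Nonlinear Anal.}, 219:112800, 2022.

\bibitem{KS} G. Karch and K. Suzuki. Blow-up versus global existence of solutions to aggregation equations. \emph{Appl. Math. (Warsaw)}, 38:243--258, 2011.

\bibitem{Kelly} F.~P. Kelly. \emph{Reversibility and Stochastic Networks}. Wiley, 1979.

\bibitem{MMR} J. McCusker, J.~C. Meyer and M.~L. Rajendran. A heterogeneous nonlocal advection--diffusion system. arXiv:2603.17749.

\bibitem{PGPB} K.~J. Painter, V. Giunta, J.~R. Potts and S. Bernardi. Variations in non-local interaction range lead to emergent chase-and-run in heterogeneous populations. \emph{J. R. Soc. Interface}, 21:20240409, 2024.

\bibitem{PHP} K.~J. Painter, T. Hillen and J.~R. Potts. Biological modeling with nonlocal advection-diffusion equations. \emph{Math. Models Methods Appl. Sci.}, 34:57--107, 2024.

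\bibitem{PL} J.~R. Potts and M.~A. Lewis. Spatial memory and taxis-driven pattern formation in model ecosystems. \emph{Bull. Math. Biol.}, 81:2725--2747, 2019.

\bibitem{Reimann} P. Reimann. Brownian motors: noisy transport far from equilibrium. \emph{Phys. Rep.}, 361:57--265, 2002.

\bibitem{Strogatz} S.~H. Strogatz. \emph{Nonlinear Dynamics and Chaos}. Addison-Wesley, 1994.

\bibitem{WS} H. Wang and Y. Salmaniw. Open problems in PDE models for knowledge-based animal movement via nonlocal perception and cognitive mapping. \emph{J. Math. Biol.}, 86:71, 2023.

\bibitem{Whiteley} W. Whiteley. Some matroids from discrete applied geometry. \emph{Contemp. Math.}, 197:171--311, 1996.

\end{thebibliography}
\end{document}
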